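\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

\newcommand{\co}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sep}{\operatorname{Sep}}

\begin{document}

\title[A short proof of differentiable equisingularity]{A short proof of the differentiable equisingularity of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to complex conjugation, the holomorphic part of the Taylor series of a $C^\infty$ equivalence between singular holomorphic foliations at $(\co^2,0)$ is a formal equivalence. This gives an elementary proof of the theorems of Mol and Rosas on formal separatrices and on equisingularity. In the latter, the second type hypothesis turns out to be unnecessary.
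\end{abstract}

\maketitle

\section{Introduction}

The embedded topology of a germ of plane curve determines the combinatorics of its desingularization (Zariski \cite{zariski}). Camacho, Lins Neto and Sad \cite{cls} extended this result to generalized curve foliations, whose desingularization is governed by their separatrices. An arbitrary foliation may have divergent separatrices, and a homeomorphism has no evident action on them. A $C^\infty$ diffeomorphism $\Phi$ does act, through its Taylor series $\hat\Phi$, but a priori it turns a formal complex curve only into a formal real surface. In \cite{mr}, Mol and Rosas prove the following result.

\begin{maintheorem}\label{thmA}
Suppose that the germs of singular holomorphic foliations $\F$ and $\F'$ at $(\co^2,0)$ are equivalent by a $C^\infty$ diffeomorphism $\Phi$.
\begin{enumerate}
\item For each separatrix $S$ of $\F$, convergent or not, there is a unique separatrix $\Phi_*(S)$ of $\F'$ of which $\hat\Phi(S)$ is a real formal reparametrization. The map $\Phi_*$ is a bijection between the sets of separatrices.
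\item For any separatrices $S_1,\dots,S_m$ of $\F$, the reduced curves $\bigcup_i S_i$ and $\bigcup_i\Phi_*(S_i)$ are equisingular.
\end{enumerate}
\end{maintheorem}

From it they deduce the next statement in the case where one of the foliations is of second type, in the sense of Mattei and Salem \cite{ms}. We obtain it without that restriction.

\begin{maintheorem}\label{thmB}
Any two $C^\infty$ equivalent germs of holomorphic foliations at $(\co^2,0)$ are equisingular. Either both are of second type or neither is.
\end{maintheorem}

The proof of Theorem \ref{thmA} in \cite{mr} follows each separatrix by means of real curves drawn on leaves. It relies on sectorial solutions at saddle-nodes, a connectedness argument in a space of series, a factorization theorem for real parametrizations, and Zariski's theorem. The passage to second type foliations also uses balanced equations of separatrices \cite{genzmer} and the $C^1$ invariance of the algebraic multiplicity \cite{rosas2010}.

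We need none of these tools, because the correspondence of separatrices comes from a single complex formal change of coordinates. Write $\hat\Phi=\hat\Phi(z,\bar z)$ as a series in $z=(z_1,z_2)$ and $\bar z$, and let $J(z)=\bar z$.

\begin{maintheorem}\label{thmC}
Let $\Phi$, $\F$ and $\F'$ be as in Theorem \ref{thmA}. After replacing $(\Phi,\F')$ by $(J\circ\Phi,J(\F'))$ if necessary, we have $\hat\Phi(0,\bar z)=0$, and
\[
\phi(z)=\hat\Phi(z,0)\in\co[[z]]^2
\]
is a formal equivalence between $\F$ and $\F'$.
\end{maintheorem}

The idea is to regard $z$ and $\bar z$ as independent variables. Then $\F$ becomes a product of two foliations in $\co^2\times\co^2$, whose singular set is the union of the planes $\{z=0\}$ and $\{\bar z=0\}$. The Taylor series of $\Phi$ must preserve or exchange these planes, and $\phi$ is its restriction to one of them. The proofs use only the Nullstellensatz, unique factorization of power series and Puiseux parametrizations. The existence of desingularizations serves only to give meaning to the statements.

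The underlying principle is an old one. Ephraim \cite{ephraim} used the product structure of the complexification to compare real and complex equivalences of analytic sets. A complexification argument for real analytic conjugacies in one variable appears in \cite[Lemma 7.1]{is}. For foliations, the first order part of Theorem \ref{thmC}, namely that $d\Phi(0)$ is complex linear or antilinear, is due to Rosas \cite[Lemma 4.3]{rosas2010}. It is an input in \cite{mr}, whereas here it is a consequence. See also \cite{rosas2022} for the differentiable invariance of Camacho--Sad indices. We are not aware of an earlier statement of Theorem \ref{thmC}.

Sections \ref{foliations} and \ref{formal} contain classical material: the definitions, and the invariance of desingularizations under formal equivalence and conjugation. The argument proper occupies section \ref{holomorphic}, where we prove Theorem \ref{thmC}, and section \ref{surfaces}, where we prove Theorem \ref{thmA}. Theorem \ref{thmB} is deduced in section \ref{theproof}.

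\section{Foliations, separatrices and blow-ups}\label{foliations}

A germ of foliation $\F$ at $(\co^2,0)$ is given by a form $\omega=P_1dz_1+P_2dz_2$, with $P_1,P_2\in\co\{z\}$ coprime, or by the vector field $\mathbf v=-P_2\,\partial/\partial z_1+P_1\,\partial/\partial z_2$. It is \emph{singular} if $P_1(0)=P_2(0)=0$. By the Nullstellensatz,
\begin{equation}\label{null}
z_1^N,\ z_2^N\in(P_1,P_2)\qquad\text{for all large }N.
\end{equation}
We write $\omega'=P_1'dz_1+P_2'dz_2$ for a form defining $\F'$. A \emph{$C^\infty$ equivalence} between $\F$ and $\F'$ is a germ of $C^\infty$ diffeomorphism of $(\co^2,0)$ taking the leaves of $\F$ to those of $\F'$.

A \emph{branch} is a formal curve $S=\{f=0\}$ with $f\in\co[[z]]$ irreducible. By Puiseux's theorem, it has a nonzero parametrization $\gamma\in(t\,\co[[t]])^2$ such that $g\circ\gamma=0$ if and only if $f$ divides $g$. We always take $\gamma$ \emph{primitive}, that is, not factoring through a series in $t$ of order greater than one. It is then unique up to an invertible change of $t$.

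The branch $S$ is \emph{invariant}, or a \emph{separatrix}, if $f$ divides $\omega\wedge df$. Along $\gamma$, the covector $df$ is nonzero and annihilates $d\gamma/dt\ne0$, so this condition is equivalent to $\gamma^*\omega=0$. The separatrices form the set $\sep(\F)$.

A singularity is \emph{simple} if the eigenvalues of the linear part of $\mathbf v$ can be ordered so that $\lambda_1\neq0$ and $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$. If $\lambda_2=0$ it is a \emph{saddle-node}, and its separatrix tangent to the kernel of the linear part is called \emph{weak}.

Let $\pi\colon(M,E)\to(\co^2,0)$ be a finite sequence of point blow-ups with exceptional divisor $E$, and let $\G$ be the strict transform of $\F$. A point $q\in E$ is \emph{reduced} in the following two cases:
\begin{enumerate}
\item $\G$ is non-singular at $q$, each branch of $E$ at $q$ is invariant or transverse to $\G$, and at most one is transverse;
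\item $q$ is a simple singularity of $\G$ and each branch of $E$ at $q$ is invariant.
\end{enumerate}
The first case amounts to having analytic coordinates in which $\G$ is $dx=0$ and $E\subset\{xy=0\}$: take a first integral as $x$, and an equation of the transverse branch, if there is one, as $y$. There is a minimal $\pi$ for which all points are reduced \cite{seidenberg,cls}, called the \emph{desingularization} of $\F$.

Its \emph{dual tree} has a vertex for each component $D$ of $E$. The vertex is weighted by $D\cdot D$ and by the number, possibly infinite, of separatrices whose strict transforms meet $D$. Two components that intersect are joined by an arrow, from the later one to the earlier one.

\begin{defn}
Foliations with isomorphic dual trees are \emph{equisingular}. A foliation is of \emph{second type} if no saddle-node of its desingularization has its weak separatrix inside $E$.
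\end{defn}

These are the notions used in \cite{mr}. Likewise, two reduced formal curves are \emph{equisingular} if their minimal embedded desingularizations have isomorphic dual trees, with branches counted in place of separatrices.

\section{Formal equivalence and equisingularity}\label{formal}

A \emph{formal diffeomorphism} is an element $\phi\in\co[[z]]^2$ with $\phi(0)=0$ and invertible linear part. It is a \emph{formal equivalence} between $\F$ and $\F'$ if $\phi^*\omega'=h\omega$ for a unit $h\in\co[[z]]$. In this case we write $\F'=\phi(\F)$.

Let the superscript $c$ denote conjugation of the coefficients of a series. Since $J^*\omega^c=\bar\omega$, the map $J$ is a $C^\infty$ equivalence between $\F$ and the holomorphic foliation $J(\F)$ defined by $\omega^c$. If a branch $S$ is parametrized by $\gamma$, then $\phi(S)$ and $J(S)$ are the branches parametrized by $\phi\circ\gamma$ and $\gamma^c$.

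The following fact is well known. We include a proof for completeness.

\begin{prop}\label{classical}
Let $\theta$ be a formal diffeomorphism or the conjugation $J$.
\begin{enumerate}
\item Every reduced formal curve $\mathscr C$ is equisingular to $\theta(\mathscr C)$.
\item If $\F$ and $\F'=\theta(\F)$ are germs of holomorphic foliations, then $\theta$ maps $\sep(\F)$ bijectively onto $\sep(\F')$. The two foliations are equisingular, and $\F$ is of second type if and only if $\F'$ is.
\end{enumerate}
\end{prop}

\begin{proof}
The bijection of separatrices is immediate from the criterion $\gamma^*\omega=0$.

Let $\theta$ be a formal diffeomorphism, and blow up the origin in the source and in the target. The linear part of $\theta$ gives a bijection $q\mapsto q'$ between the exceptional lines. Given $q$, choose linear coordinates in which this linear part is the identity and $q,q'$ are the origins of the charts $(x,s)\mapsto(x,xs)$. Then $\theta(x,xs)=(x+x^2\alpha,\,xs+x^2\beta)$ with $\alpha,\beta\in\co[[x,s]]$. Hence $\theta$ lifts to the formal diffeomorphism
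\[
\theta_q(x,s)=\Big(x(1+x\alpha),\ \frac{s+x\beta}{1+x\alpha}\Big)
\]
from $q$ to $q'$, which preserves the exceptional line $\{x=0\}$. Strict transforms are obtained by pulling back equations and dividing by the largest possible power of $x$. So $\theta_q$ matches the strict transforms of any curves or foliations matched by $\theta$.

Iterating, we associate to each sequence of blow-ups $\pi$ a sequence $\pi'$ with corresponding centers, and $\theta^{-1}$ gives the inverse association. The components of the two divisors correspond, with the same incidences and order of appearance. They have the same self-intersections, since these start at $-1$ and drop by one at each blow-up centered on the component. At corresponding points, a formal diffeomorphism matches the branches of the divisors and the strict transforms of the curves and foliations.

Such a diffeomorphism preserves smoothness, transversality and invariance of branches, and singularity of the foliation. At a singularity, it conjugates the linear parts of the vector fields up to a nonzero factor. It therefore preserves reduced points, saddle-nodes and weak separatrices. Thus $\pi$ is the minimal desingularization of $\mathscr C$, or of $\F$, exactly when $\pi'$ is that of its image, and the assertions follow.

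The map $J$ lifts to each blow-up as the conjugation of the coordinates $(x,s)$, and it conjugates the coefficients of all local equations. In particular it conjugates eigenvalues, which does not affect the conditions $\lambda_2=0$ and $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$. So the same argument applies.
\end{proof}

\section{The holomorphic part of a $C^\infty$ equivalence}\label{holomorphic}

Let $R=\co[[z_1,z_2,\bar z_1,\bar z_2]]$ be the ring of formal series in four independent variables. It has an involution $f\mapsto\bar f$, which conjugates the coefficients and exchanges $z_j$ with $\bar z_j$. A complex valued $C^\infty$ germ at $0\in\co^2$ has a Taylor series in $R$. Taking Taylor series commutes with sums, products, conjugation, differentiation and composition.

Let $\Phi$ be a $C^\infty$ equivalence between singular foliations $\F$ and $\F'$, and write $\hat\Phi=A=(A_1,A_2)\in R^2$. The Taylor series of $\Phi^*\omega'$ is
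\[
\eta=P_1'(A)\,dA_1+P_2'(A)\,dA_2 .
\]

\begin{lem}\label{division}
There are $a,b\in R$ such that
\begin{equation}\label{key}
\eta=a\,\omega+b\,\bar\omega .
\end{equation}
\end{lem}

\begin{proof}
The form $\Phi^*\omega'$ vanishes on the leaves of $\F$, whose complexified tangent planes are spanned by $\mathbf v$ and $\bar{\mathbf v}$. Hence $\eta(\mathbf v)=\eta(\bar{\mathbf v})=0$. Writing $\eta=\sum_j(h_j\,dz_j+k_j\,d\bar z_j)$, we get
\[
P_2h_1=P_1h_2,\qquad \bar P_2k_1=\bar P_1k_2 .
\]
By \eqref{null}, a common divisor of $P_1$ and $P_2$ in the factorial ring $R$ divides $z_1^N$ and $z_2^N$, so it is a unit. Therefore $(h_1,h_2)=a(P_1,P_2)$ for some $a\in R$. In the same way, $(k_1,k_2)=b(\bar P_1,\bar P_2)$ for some $b\in R$.
\end{proof}

\begin{lem}\label{planes}
The prime ideal $\p=(z_1,z_2)$ of $R$ contains either both $A_1$ and $A_2$, or both $\bar A_1$ and $\bar A_2$.
\end{lem}

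\begin{proof}
Computing $\eta\wedge\bar\eta$ from the definition of $\eta$ and from \eqref{key}, we find
\[
\sum_{j,k}P_j'(A)\,\overline{P_k'(A)}\;dA_j\wedge d\bar A_k=(a\bar a-b\bar b)\,\omega\wedge\bar\omega .
\]
Since $\F$ is singular, $P_1,P_2\in\p$. So the right side has its coefficients in $\p$, in any $R$-basis of the formal $2$-forms. Since $d\Phi(0)$ is invertible, $dA_1,dA_2,d\bar A_1,d\bar A_2$ is an $R$-basis of the formal $1$-forms. Consequently the four products $P_j'(A)\overline{P_k'(A)}$ lie in $\p$.

In other words, the ideal $I=(P_1'(A),P_2'(A))$ satisfies $I\bar I\subset\p$, whence $I\subset\p$ or $\bar I\subset\p$. By \eqref{null} for $\F'$, the ideal $I$ contains $A_1^N$ and $A_2^N$. The lemma follows because $\p$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The Taylor series of $J\circ\Phi$ is $\bar A$. By Lemma \ref{planes}, after the replacement allowed in the statement we have $A_1,A_2\in\p$, that is, $A(0,\bar z)=0$. Thus
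\begin{equation}\label{matrix}
A(z,\bar z)=L(z,\bar z)\,z
\end{equation}
for a $2\times2$ matrix $L$ over $R$. The map $d\Phi(0)$ is $z\mapsto L(0)z$, so $L(0)$ is invertible and $\phi(z)=A(z,0)$ is a formal diffeomorphism. Setting $\bar z=0$ and $d\bar z=0$ in \eqref{key} gives
\[
\phi^*\omega'=a(z,0)\,\omega .
\]
The coefficients of $\phi^*\omega'$ generate the ideal $(P_1'(\phi),P_2'(\phi))$, which contains the coprime series $\phi_1^N$ and $\phi_2^N$. Their common divisor $a(z,0)$ is therefore a unit.
\end{proof}

\section{Separatrices as real formal surfaces}\label{surfaces}

Let $\gamma(t)$ parametrize a branch $S$. Putting $t=x+iy$ identifies $\co[[x,y]]$ with $\co[[t,\bar t]]$ and makes $\gamma$ a parametrized real formal surface. A \emph{real formal reparametrization} of $S$ is a series $\gamma(u)$, where $u\in\co[[t,\bar t]]$ has no constant term and its linear part is an invertible $\mathbb R$-linear map of $\co$. The surface $\hat\Phi(S)$ in Theorem \ref{thmA} is
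\[
\Gamma(t,\bar t)=A\big(\gamma(t),\overline{\gamma(t)}\big).
\]

\begin{exa}
The map $\Phi(z)=(1+\bar z_1)z$ preserves the radial foliation, and $\phi$ is the identity. For $\gamma(t)=(t,0)$ we have $\Gamma=\gamma(u)$ with $u=t(1+\bar t)$. So $\Gamma$ may really depend on $\bar t$.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose first that Theorem \ref{thmC} holds with no replacement. Let $S\in\sep(\F)$ have parametrization $\gamma(t)=t^n\gamma_0(t)$, where $\gamma_0(0)\neq0$. We claim that $\Gamma$ is a real formal reparametrization of $\phi(S)$.

By \eqref{matrix},
\[
\Gamma=t^n\,L(\gamma,\bar\gamma)\,\gamma_0(t),\qquad L(0)\gamma_0(0)\neq0 .
\]
So one component of $\Gamma$, say the first, is $t^n$ times a unit of $\co[[t,\bar t]]$. Let $e$ be an $n$-th root of this unit and put $u=te$. Then $(u,\bar t)$ is a system of formal coordinates, in which
\[
\Gamma=\big(u^n,\ g(u,\bar t)\big)
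\]
for some series $g$. Pull back \eqref{key} by $(z,\bar z)=(\gamma,\bar\gamma)$. Since $\gamma^*\omega$ and its conjugate vanish, we obtain
\[
P_1'(\Gamma)\,nu^{n-1}du+P_2'(\Gamma)\,dg=0 .
\]
If $P_2'(\Gamma)$ were zero, then $P_1'(\Gamma)$ would be zero too, and \eqref{null} for $\F'$ would give $u^{nN}=0$, which is absurd. So $P_2'(\Gamma)\ne0$, and the coefficient of $d\bar t$ shows that $g$ depends on $u$ alone. Thus
\[
\Gamma=\delta(u),\qquad\text{where }\ \delta(u)=(u^n,g(u))\in\co[[u]]^2 .
\]
Setting $\bar t=0$ gives $\phi(\gamma(t))=\delta(u(t,0))$. As $u(t,0)$ has order one, $\delta$ is a primitive parametrization of $\phi(S)$. The linear part of $u(t,\bar t)$ is $e(0)t$, which is invertible. This proves the claim.

No other branch has $\Gamma$ as a reparametrization. Indeed, its equation $f$ would satisfy $f(\Gamma)=0$, and setting $\bar t=0$ gives $f(\phi\circ\gamma)=0$. Hence $\Phi_*(S)=\phi(S)$, and Proposition \ref{classical} gives the remaining assertions of both items.

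In the other case, what we have just proved applies to $J\circ\Phi$. It gives $\bar\Gamma=\delta(u)$, where $\delta$ parametrizes the separatrix $\phi(S)$ of $J(\F')$. Then $\Gamma=\delta^c(\bar u)$ is a real formal reparametrization of $J(\phi(S))\in\sep(\F')$, and of no other branch. So $\Phi_*(S)=J(\phi(S))$, and we conclude by applying Proposition \ref{classical} to $\phi$ and then to $J$.
\end{proof}

\section{The proof of Theorem \ref{thmB}}\label{theproof}

Let $\F$ and $\F'$ be $C^\infty$ equivalent. If the origin lies on a leaf of one of them, then both are non-singular and there is nothing to prove. Otherwise, Theorem \ref{thmC} shows that $\F$ is formally equivalent to $\F'$ or to $J(\F')$. By Proposition \ref{classical}, formal equivalences and $J$ preserve both the dual tree and the property of being of second type. \qed

\end{document}
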